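\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\av}{av}
\numberwithin{equation}{section}

\begin{document}

\title[Logarithms of holomorphic and slice regular maps]{An Oka principle for logarithms of holomorphic maps and slice regular functions}
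\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q56, 30G35; secondary 15A16, 22E10, 32E10}
\keywords{$*$-logarithm, slice regular functions, exponential map, Oka principle, Stein manifold}

\begin{abstract}
We prove that a holomorphic map from a Stein manifold to a complex Lie group has a holomorphic logarithm as soon as it has a $C^\infty$ one, and we identify the weak homotopy type of the space of its holomorphic logarithms. No finite order of differentiability is enough, already for maps $\C^2\to\GL_3(\C)$. We also prove that a holomorphic map from any connected complex manifold to a linear algebraic group has a holomorphic logarithm if and only if it has holomorphic roots of all orders. Both theorems respect real structures and extend to alternative algebras. They therefore characterize the $*$-exponentials among the slice regular functions, on every circular domain and over every finite-dimensional real alternative $*$-algebra. For matrix and Clifford algebras in one variable we deduce a necessary and sufficient condition in terms of Jordan forms.
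\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the equation $\exp_*(f)=g$ for slice regular functions, and with the equation
\begin{equation}\label{exp}
\exp F=g
\end{equation}
to which it reduces on passing to stem functions. In \eqref{exp}, $g$ is a holomorphic map from a complex manifold $X$ to a complex Lie group $G$, or to a finite-dimensional algebra. We call any continuous solution $F$ a \emph{logarithm} of $g$, and we ask when there is a holomorphic one.

The $*$-exponential was introduced in \cite{CSS}. Altavilla and de Fabritiis \cite{AdF} showed that a never-vanishing quaternionic slice regular function may have no $*$-logarithm, even on a ball, because of the non-real isolated zeroes of its vector part. They proved existence on slice contractible domains when there are no such zeroes, and on three model domains when there are finitely many and further conditions hold. Other sufficient conditions are due to Gentili, Prezelj and Vlacci \cite{GPV} and to Altavilla and Mongodi \cite{AM}. All these results rest on the closed formula for the exponential of $\HH\otimes_\R\C\simeq M_2(\C)$. On the complex side, holomorphic matrices without logarithm appear in \cite{MR}, and attention has mostly gone to products of several exponentials, see \cite{KS}.

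Equation \eqref{exp} is not covered by the usual Oka theory. The map $\exp:\g\to G$ is not a submersion, and its fibres jump in dimension and may have infinitely many components. Forstneri\v c's Oka principle for ramified maps \cite{Fo} starts from a solution which is already holomorphic near the degeneracy set. When $\dim X>1$ this set usually has positive dimension, so that finding such a solution is again a global problem. The closest result we know is Leiterer's theorem \cite{Le} that $C^\infty$ similar holomorphic matrices on a Stein space are holomorphically similar. It is deduced from the work of Forster and Ramspott \cite{FR}, and uses that the solutions of the similarity problem form a principal homogeneous space. Logarithms do not form one.

Call a logarithm $F$ \emph{admissible} if, for each $x$, the value $F(x)$ is taken at $x$ by some germ of a holomorphic logarithm of $g$. Our main result is the following.

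\begin{theorem}\label{main}
Let $X$ be a Stein manifold, $G$ a complex Lie group and $g:X\to G$ a holomorphic map.
\begin{enumerate}
\item If $g$ has a $C^\infty$ logarithm, then it has a holomorphic logarithm. If $\dim X=1$, a continuous logarithm suffices.
\item The inclusion of the space of holomorphic logarithms of $g$ in the space of admissible ones is a weak homotopy equivalence for the compact-open topology.
\item If two holomorphic logarithms $F,F'$ are homotopic through admissible ones, then $F'=\Ad(h)F$ for a holomorphic $h:X\to G$ commuting with $g$.
\end{enumerate}
The same holds for maps which commute with given antiholomorphic involutions of $X$ and of the group $G$.
\end{theorem}

The hypotheses are sharp. For every finite $k$ there is a holomorphic map $\C^2\to\GL_3(\C)$ with a $C^k$ logarithm and no holomorphic one, and (1) fails on the non-Stein manifold $\C^2\setminus\{0\}$ (Example \ref{Ck}).

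The paper is arranged as follows. Section \ref{prelim} fixes the notation. In Section \ref{fibres} we prove the fact on which Theorem \ref{main} depends: two nearby logarithms of the same element are conjugate by an element which is a holomorphic function of the pair, even where the fibres of $\exp$ jump.

Section \ref{roots} gives an algebraic description of the exponentials, for which $X$ need not be Stein. For a single element of a connected Lie group, the corresponding statement is a theorem of McCrudden \cite{Mc}.

\begin{theorem}\label{rootthm}
Let $X$ be a connected complex manifold and $G$ a complex linear algebraic group. A holomorphic map $g:X\to G$ has a holomorphic logarithm if and only if for every $m\ge1$ there is a holomorphic $R:X\to G$ with $R^m=g$. The same holds for maps commuting with conjugation, if $X$ has an antiholomorphic involution and $G$ is defined over $\R$.
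\end{theorem}

Section \ref{unique} deals with uniqueness, and Section \ref{oka} completes the proof of Theorem \ref{main}. The gluing scheme used there is that of Grauert and Cartan \cite{Ca}, as developed for coherent sheaves of Lie algebras in \cite{FR} and revisited by Studer \cite{S1,S2}. We give it in full, because we need it for a non-principal action and in the presence of an involution.

Section \ref{slice} returns to slice regular functions.

\begin{theorem}\label{slicethm}
Let $g$ be slice regular on a circular domain of a finite-dimensional real alternative $*$-algebra. The following are equivalent:
\begin{enumerate}
\item $g=\exp_*(f)$ for a slice regular function $f$;
\item $g=\exp_*(f)$ for a slice function $f$ with continuous stem function;
\item $g$ is $*$-invertible and has slice regular $*$-roots of all orders.
\end{enumerate}
\end{theorem}

This covers the quaternions, the octonions and the Clifford algebras, with no hypothesis on the domain or on zero sets. For semisimple associative algebras we then turn (2) into a criterion involving Jordan forms and the germs of $g$ at a discrete set of points (Theorem \ref{types}). Example \ref{hopf} shows that this local-to-global criterion does not extend to higher dimension.

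\section{Preliminary results}\label{prelim}

Suppose that the source and the target of a map $F$ carry antiholomorphic involutions, written $x\mapsto\bar x$. We put $F^\sigma(x)=\overline{F(\bar x)}$ and call $F$ \emph{symmetric} if $F^\sigma=F$.

\begin{assumption}
Each general statement has a \emph{complex case} and a \emph{real case}. In the real case all manifolds, groups and vector spaces carry antiholomorphic involutions compatible with their algebraic structures and with the group actions. The given maps are then symmetric, and so are the logarithms, roots, homotopies and cut-off functions under consideration, unless we say otherwise. In the complex case all references to symmetry are to be ignored.
\end{assumption}

Let $\A$ be a finite-dimensional real alternative $*$-algebra with unit, whose set $\mathbb S$ of imaginary units is not empty, and let $\A_\C=\A\otimes_\R\C$. A circular domain is a set $\{\alpha+J\beta\mid\alpha+i\beta\in D,\ J\in\mathbb S\}$. Here $D\subset\C$ is open, invariant under conjugation, and either connected or the union of two conjugate components. Following \cite{GP}, slice functions on it correspond bijectively to stem functions, that is, to symmetric maps $F:D\to\A_\C$. Slice regular functions correspond to holomorphic $F$, the $*$-product to the pointwise product, and hence $\exp_*$ to $F\mapsto\exp F$. If $D$ has two components, a stem function is just an arbitrary map on one of them. Recall that any two elements of an alternative algebra generate an associative subalgebra.

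\begin{definition}\label{Sigma}
Let $X$ be connected and $g:X\to\GL_n(\C)$ holomorphic. Choose a nowhere dense analytic set $\Delta\subset X$ off which the number of distinct eigenvalues of $g$ is constant, and put $X'=X\setminus\Delta$. We set
$$\Sigma=\{(x,\lambda)\in X'\times\C\mid e^\lambda\text{ is an eigenvalue of }g(x)\}.$$
This is a covering space of the connected manifold $X'$, on which $k\in\Z$ acts by $\lambda\mapsto\lambda+2\pi ik$. We denote by $\Lambda$ the set of components of $\Sigma$, and by $c+k$ the translate of $c\in\Lambda$.
\end{definition}

Besides Cartan's Theorems A and B and the embedding theorem for Stein manifolds, we use two classical results.
\begin{itemize}
\item (Artin \cite{Ar}) If a system of holomorphic equations $\Phi(z,v)=0$, defined near $(0,v_0)$, has a formal power series solution $v(z)$ with constant term $v_0$, then it has a convergent one with the same constant term.
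\item (Michael \cite{Mi}) A continuous linear surjection of real or complex Fr\'echet spaces has a continuous, in general non-linear, right inverse sending $0$ to $0$.
\end{itemize}

\section{Behavior of the exponential map along its fibres}\label{fibres}

Let a complex Lie group $G$ act holomorphically on a complex manifold $Y$, and holomorphically and linearly on a finite-dimensional vector space $V$. Let $E:V\to Y$ be an equivariant holomorphic map. We write $\g_y$ for the Lie algebra of the stabilizer of $y\in Y$.

\begin{definition}
The map $E$ is \emph{rigid} if there is a holomorphic map $\xi$ from a neighborhood of the diagonal of $V\times V$ to $\g$, vanishing on the diagonal, such that on this neighborhood
$$E(v)=E(w)\quad\Longrightarrow\quad \xi(v,w)\in\g_{E(v)}\quad\text{and}\quad\exp\xi(v,w)\cdot v=w .$$
In the real case $\xi$ is required to be symmetric.
\end{definition}

The proof of the next result uses a holomorphic version of the center of mass, which Grove and Karcher \cite{GK} used to conjugate close actions of compact groups.

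\begin{proposition}\label{rigid}
\begin{enumerate}
\item The map $\exp:\g\to G$ is rigid for the adjoint action and the action by conjugation.
\item The map $\exp:\A_\C\to\A_\C$ is rigid for the group of linear automorphisms of $\A_\C$ which fix $1$ and commute with all the power maps.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\log$ be the local inverse of $\exp$ at $1\in G$. Put $c(t)=\exp(tw)\exp(-tv)$ and consider the equation
\begin{equation}\label{mass}
M(h):=\int_0^1\log\big(h^{-1}c(t)\big)\,dt=0 .
\end{equation}
For $v=w$ it has the solution $h=1$, at which $dM=-\mathrm{id}$. By the implicit function theorem there is a holomorphic solution $h(v,w)$ near the diagonal, equal to $1$ on it, and $h(v,w)$ is an isolated zero of $M$. Its germ along the diagonal is unique, hence symmetric. Put $\xi=\log h$. Shrinking the neighborhood, we may assume that $\xi$ and $\Ad(\exp v)\xi$ both lie in a fixed neighborhood of $0$ on which $\exp$ is injective.

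Suppose that $\exp v=\exp w=y$. Then $c$ has period $1$, and $c(t+s)=\exp(sw)c(t)\exp(-sv)$. For small real $s$ let $h_s=\exp(sw)h\exp(-sv)$. We have
$$h_s^{-1}c(t+s)=\exp(sv)\,h^{-1}c(t)\exp(-sv),$$
so periodicity gives $M(h_s)=\Ad(\exp sv)M(h)=0$. Therefore $h_s=h$, which means $w=\Ad(h)v$. It follows that $h$ commutes with $y$. Thus $\exp(\Ad(y)\xi)=\exp\xi$, and $\Ad(y)\xi=\xi$.

(2) We compute in the associative subalgebra generated by $1,v,w$. Put $h=\int_0^1e^{tw}e^{-tv}dt$, which is close to $1$ near the diagonal, and $\eta=\log h$. Then $wh-hv=e^we^{-v}-1$. If $e^v=e^w$, we get $w=hvh^{-1}$, so $h$ and $\eta$ commute with $e^v$. Let $\xi$ be the linear map $a\mapsto\eta a-a\eta$. Computing in the subalgebra generated by $1,\eta,a$, we find $\exp(t\xi)a=e^{t\eta}ae^{-t\eta}$, and we see that $\exp(t\xi)$ commutes with powers. Hence $\xi$ has the required properties.
\end{proof}

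From now on $E$ is rigid. Nearby points of a fibre can then be averaged without leaving the fibre.

\begin{lemma}\label{average}
Fix $m\geq1$ and $v_0\in V$. To each tuple $(v_1,\dots,v_m)$ close to $(v_0,\dots,v_0)$ and contained in a single fibre of $E$, one can assign a point $\av(v_1,\dots,v_m)$ of that fibre with the following properties. The map $\av$ is invariant under permutations, satisfies $\av(v,\dots,v)=v$, and takes tuples depending holomorphically on a parameter to holomorphic maps. It commutes with conjugation if $v_0=\bar v_0$.
\end{lemma}

\begin{proof}
Put $v_j'=\exp\big(\frac1m\sum_l\xi(v_j,v_l)\big)\cdot v_j$. These points lie in the same fibre as the $v_j$. If $\delta=\max|v_j-v_l|$, then $\xi(v_j,v_l)=O(\delta)$ and $v_l=v_j+\xi(v_j,v_l)v_j+O(\delta^2)$. Hence
$$v_j'=\frac1m\sum_lv_l+O(\delta^2),$$
uniformly near $v_0$. The iterates of $(v_j)\mapsto(v'_j)$ therefore converge uniformly to a tuple with equal entries, and we let $\av$ be this entry. Each step is holomorphic and commutes with permutations and with conjugation.
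\end{proof}

Fix a holomorphic map $g:X\to Y$. A \emph{lifting} of $g$ on an open set $U\subset X$ is a continuous map $F:U\to V$ with $E\circ F=g$. It is \emph{admissible} if for every $x\in U$ there is a germ $H$ at $x$ of a holomorphic lifting, not necessarily symmetric, with $H(x)=F(x)$. This is a pointwise condition on $F$. In the real case, if $x=\bar x$, then $H$ can be replaced by the symmetric germ $\av(H,H^\sigma)$.

\begin{proposition}\label{adm}
Every $C^\infty$ lifting is admissible. If $\dim X=1$, every lifting is admissible.
\end{proposition}

\begin{proof}
Take coordinates $z$ centered at the given point. If $F$ is smooth, its Taylor series in $z,\bar z$ solves $E(v)=g(z)$ formally. It still does after we set $\bar z=0$, and Artin's theorem gives the required germ.

Let $\dim X=1$, and let $Z$ be the analytic set $\{(z,v)\mid E(v)=g(z)\}$. By continuity of $F$, the point $(0,F(0))$ is in the closure of $Z\setminus\{z=0\}$. So $Z$ contains a germ of a curve through this point on which $z$ is not constant, and we parametrize it as $(t^m,v(t))$. With $\zeta=e^{2\pi i/m}$, the holomorphic map $\av(v(t),v(\zeta t),\dots,v(\zeta^{m-1}t))$ is invariant under $t\mapsto\zeta t$. It thus equals $H(t^m)$, where $H$ is a holomorphic lifting with $H(0)=F(0)$.
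\end{proof}

\section{Existence results via roots}\label{roots}

In this section we prove Theorem \ref{rootthm}. If $g=\exp F$, then $\exp(F/m)$ is an $m$th root of $g$. So assume that $g$ has holomorphic roots of all orders. We realize $G$ as an algebraic subgroup of $\GL_n(\C)$, with entrywise conjugation in the real case. If $G$ has $e$ components, the $e$th power of a root of order $em$ is an $m$th root with values in the identity component. We may therefore assume that $G$ is connected.

We use the notation of Definition \ref{Sigma}. For an $m$th root $R$ put
$$\Sigma_R=\{(x,\lambda)\in\Sigma\mid e^{\lambda/m}\text{ is an eigenvalue of }R(x)\}.$$
By continuity of the eigenvalues, $\Sigma_R$ is a union of components of $\Sigma$. It meets every $\Z$-orbit, and each of its fibres consists of at most $n$ orbits of $m\Z$.

\begin{lemma}
The action of $\Z$ on $\Lambda$ is free.
\end{lemma}

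\begin{proof}
Suppose that $c+d=c$ with $d>0$. Some translate of $c$ lies in $\Sigma_R$, so a fibre of $\Sigma_R$ contains an orbit of $d\Z$. This orbit meets at least $m/d$ orbits of $m\Z$, which is impossible for $m>nd$.
\end{proof}

We can thus fix a \emph{height} $\hgt:\Lambda\to\Z$ with $\hgt(c+k)=\hgt(c)+k$. On the components of $\Sigma_R$ it takes at most $n$ values modulo $m$.

Next we record how the components interact over $\Delta$. Let $x\in X$ and let $e^{\lambda_0}$ be an eigenvalue of $g(x)$. Take a small disc $O$ centered at $\lambda_0$, and a connected neighborhood $U$ of $x$ on which $g$ has no eigenvalue in $\exp(\partial O)$. The set $\Sigma\cap(U\times O)$ covers the connected set $U\setminus\Delta$ with at most $n$ sheets. So the set $\Lambda(x,\lambda_0)$ of components which meet it has at most $n$ elements.

For $C\subset\Lambda(x,\lambda_0)$ and $x'\in U\setminus\Delta$, let $p_C(x')$ be the sum of the spectral projections of $g(x')$ at the eigenvalues $e^\lambda$ such that $\lambda\in O$ and $(x',\lambda)$ lies in a member of $C$. The sets $C$ for which $p_C$ extends holomorphically to a neighborhood of $x$ form a Boolean algebra of subsets of $\Lambda(x,\lambda_0)$. We call its atoms \emph{blocks}. Two components, possibly equal, are \emph{linked} if they belong to a common block for some $(x,\lambda_0)$. This relation is invariant under $\Z$ and does not depend on any root.

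\begin{lemma}\label{links}
The difference $\hgt(c)-\hgt(c')$ takes only finitely many values on linked pairs.
\end{lemma}

\begin{proof}
Let $R$ be an $m$th root and $B$ a block at $(x,\lambda_0)$. For $0\le k<m$ let $q_k$ be the spectral projection of $R$ associated with the set $\exp((O+2\pi ik)/m)$. The $q_k$ are holomorphic on $U$, commute with the $p_C$, and add up to $p_{\Lambda(x,\lambda_0)}$. If $p_cq_k\ne0$, then $c+k\subset\Sigma_R$.

Join $c,c'\in B$ by an edge if $p_cq_k\ne0$ and $p_{c'}q_k\neq0$ for some $k$. If $B'$ is a connected component of this graph, then $p_{B'}=p_B\sum q_k$, the sum being over the $k$ with $p_{B'}q_k\ne0$. So $p_{B'}$ is holomorphic at $x$, and $B'=B$.

Along an edge, $\hgt(c)-\hgt(c')=\hgt(c+k)-\hgt(c'+k)$ belongs to a set of at most $n^2$ residues modulo $m$, which depends only on $R$. Since $B$ is connected and has at most $n$ elements, the differences over all linked pairs occupy at most $n^{2n}$ residues modulo $m$. As $m$ is arbitrary, there are at most $n^{2n}$ differences.
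\end{proof}

\begin{proof}[Proof of Theorem \ref{rootthm}]
Fix a ball $U_0\subset X'$ and a maximal torus $T\subset G$. In a basis of weight vectors, $T$ is the group of diagonal matrices satisfying finitely many relations $\prod_jt_j^{a_j}=1$, $a\in\mathcal A\subset\Z^n$. Its Lie algebra is given by the equations $\sum_ja_j\lambda_j=0$.

Let $R$ be an $m$th root. The semisimple part of each $R(x)$ is conjugate in $G$ to an element of $T$. The eigenvalues of $R$ on $U_0$, listed with multiplicity, are $n$ holomorphic functions, and there are finitely many ways to order them. Hence for some ordering $y_1,\dots,y_n$ and all $x$ in a somewhere dense set $W\subset U_0$, the matrix $\operatorname{diag}(y_j(x))$ belongs to $T$ and is $G$-conjugate to the semisimple part of $R(x)$. Write
$$y_j=\exp\frac{\ell_j+2\pi ik_j}{m},$$
where $k_j\in\Z$ and the graph of $\ell_j$ lies in a component of height $0$. Let $c_j$ be the component containing the graph of $\ell_j+2\pi ik_j$. Every component of $\Sigma_R$ belongs to some $c_j+m\Z$. For $a\in\mathcal A$ we have $\prod y_j^{a_j}=1$ on $W$, hence on $U_0$, so $\sum a_j(\ell_j+2\pi ik_j)$ is a constant in $2\pi im\Z$.

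Consider the following conditions on $(h_1,\dots,h_n)\in\Z^n$:
\begin{enumerate}
\item[(A)] $h_j-h_l=\hgt(c)-\hgt(c')$ whenever $c\in c_j+m\Z$ and $c'\in c_l+m\Z$ are linked;
\item[(B)] $\sum_j a_jh_j=-\frac1{2\pi i}\sum_ja_j\ell_j$ for $a\in\mathcal A$;
\item[(C)] $h_j\equiv k_j\pmod 2$ for all $j$.
\end{enumerate}
Write (C) as $h_j-2h_j'=\epsilon_j$, with $\epsilon_j\in\{0,1\}$ and new unknowns $h'_j$. We obtain a linear system over $\Z$, and $h=k$ gives a solution modulo $m$. As $m$ and $R$ vary, only finitely many systems occur, by Lemma \ref{links} and because there are finitely many possible $\ell_j$. Choose a root of order $M!$ for each $M\ge2$. Some system occurs for infinitely many $M$. It is then solvable modulo every positive integer, hence solvable in $\Z$. We fix a corresponding root $R$, of even order $m$, and a solution $h$.

Let $x\in X'$ and let $y=e^{\lambda/m}$ be an eigenvalue of $R(x)$, with $(x,\lambda)\in c$ and $c\in c_j+m\Z$. Put
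$$\varphi_x(y)=\lambda+2\pi i\,(h_j-\hgt(c)).$$
This is well defined: $\lambda-2\pi i\hgt(c)$ depends only on $y^m$, and $h_j$ does not depend on the choice of $j$, by (A) with $c=c'$. Extend $\varphi_x$ near each eigenvalue as a branch of $\log(y^m)$, and set $F(x)=\varphi_x(R(x))$. Then $F$ is holomorphic on $X'$, each $F(x)$ is a polynomial in $R(x)$, and $\exp F=g$.

We claim that $F$ extends holomorphically to each $x\in\Delta$. Choose one $\lambda_0$ for each eigenvalue of $g(x)$. The corresponding projections $p_Bq_k$ are holomorphic near $x$ and add up to the identity. Fix one of them. For $c\in B$ with $p_cq_k\ne0$, choose $j$ such that $c+k\in c_j+m\Z$. By (A), the integer $N=h_j-\hgt(c)$ does not depend on $c$. Hence $Fp_Bq_k=(\Log g+2\pi iN)p_Bq_k$, where $\Log$ is a branch of the logarithm near the spectrum of $g(x)$ with $\Log e^{\lambda_0}=\lambda_0$. This proves the claim.

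For $x\in W$, the semisimple part of $F(x)$ is $G$-conjugate to $\operatorname{diag}(\ell_j(x)+2\pi ih_j)$, which belongs to the Lie algebra of $T$ by (B). The nilpotent part of $F(x)$ is the logarithm of the unipotent part of $g(x)$, so it belongs to $\g$ too. By the identity theorem $F$ takes values in $\g$ on all of $X$. This settles the complex case.

By (C) we have $\exp(F/2)=R^{m/2}$ on $U_0$, hence on $X$. In the real case $R$ is symmetric, so $\exp(F^\sigma/2)=R^{m/2}$ as well. The maps $F$ and $F^\sigma$ commute, since at a generic point both are polynomials in $R(x)$. Thus $(F+F^\sigma)/2$ is a symmetric logarithm of $g$.
\end{proof}

\begin{remark}\label{altroots}
Theorem \ref{rootthm} also holds for maps $g$ into the invertible elements of $\A_\C$. Indeed, left multiplication satisfies $L_a^m=L_{a^m}$, and $L_a$ is invertible if $a$ is. Apply the proof to $L_g:X\to\GL(\A_\C)$ and to the roots $L_R$. The resulting logarithm $F$ is at a generic point a polynomial in some $L_R$. Hence $F=L_f$ with $f=F(1)$, and $\exp f=g$.
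\end{remark}

\section{Uniqueness results}\label{unique}

We return to a rigid map $E:V\to Y$ and a holomorphic $g:X\to Y$, and we now assume that $X$ is Stein. We embed $X$ as a closed submanifold of $\C^N$. In the real case we replace an embedding $f$ by $(f+f^\sigma,i(f-f^\sigma))$, so that the involution of $X$ becomes the usual conjugation.

Let $\z$ be the sheaf of holomorphic maps $\eta$ to $\g$ with $\eta(x)\in\g_{g(x)}$ for all $x$. It is a sheaf of Lie algebras, and it is coherent, being the kernel of the infinitesimal action $\Oc_X\otimes\g\to\Oc(g^*TY)$.

\begin{remark}\label{small}
If $y$ lies in a given compact subset of $Y$, $\eta\in\g$ is small enough and $\exp\eta$ fixes $y$, then $\eta\in\g_y$. In fact, if $\eta_Y$ is the vector field defined by $\eta$, then in a chart $\exp\eta\cdot y-y=\eta_Y(y)+O(|\eta|\,|\eta_Y(y)|)$.
\end{remark}

Let $\rho=(\operatorname{Re}z_1,|\operatorname{Im}z_1|,\dots,\operatorname{Re}z_N,|\operatorname{Im}z_N|)$. A \emph{cell} $K$ is the preimage under $\rho$ of a product of compact intervals contained in $(\R\times[0,\infty))^N$. Its dimension is the number of intervals which are not points. Replacing each interval $[a,b]$ by $(a-\varepsilon,b+\varepsilon)$ gives an open set $K^\varepsilon$. This is a product of plane sets, each made of one or two rectangles, so it is Stein and Runge. ``Near $K$'' means on $X\cap K^\varepsilon$, for some $\varepsilon>0$ independent of all parameters. We write $K_\nu$ for the cell $\{\max_j|\rho_j|\le\nu\}$.

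Let $P=[-1,1]^k$, with $\partial P=\emptyset$ if $k=0$. Put $Q=P\times[0,1]$ and $Q_0=(P\times\{0\})\cup(\partial P\times[0,1])$. Everything below is jointly continuous in $x$ and in the parameters, and $p\in P$ is often omitted from the notation.

\begin{definition}
A \emph{family} is a collection of admissible liftings $F_p$, $p\in P$, which are holomorphic for $p\in\partial P$. A \emph{path} is a homotopy of families, indexed by $s\in[0,1]$, which is constant for $p\in\partial P$. Families and paths are called \emph{holomorphic} if all their members are. Two paths are \emph{equivalent} if they are homotopic through paths with fixed ends. A \emph{gauge} is a finite product $c=\exp\eta^l\cdots\exp\eta^1$, where the $\eta^j$ are sections of $\z$ depending on $(p,s)\in Q$ and vanishing for $(p,s)\in Q_0$.
\end{definition}

\begin{lemma}\label{lift}
Every holomorphic path $\Gamma$ near a cell $K$ has the form $\Gamma_s=c_s\cdot\Gamma_0$ near $K$, for a gauge $c$.
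\end{lemma}

\begin{proof}
Take $\eta^j_s=\xi(\Gamma_{(j-1)s/l},\Gamma_{js/l})$ for $1\le j\le l$. By uniform continuity these are defined near $K$ when $l$ is large.
\end{proof}

The next lemma concerns only the sheaf $\z$ and does not use $E$.

\begin{lemma}\label{split}
Let $K\subset L$ be cells and let $c$ be a gauge near $K$.
\begin{enumerate}
\item For some $\varepsilon>0$, $c$ is a uniform limit on $Q\times(X\cap K^\varepsilon)$ of gauges defined near $L$.
\item Suppose that $K=A\cap B$, where $A=L\cap\{\rho_j\le\kappa\}$, $B=L\cap\{\rho_j\ge\kappa\}$ and $\kappa$ is interior to the interval $\rho_j(L)$. Then $c=b^{-1}a$ near $K$, for gauges $a$ near $A$ and $b$ near $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem A there are global sections $s_1,\dots,s_r$ generating $\z$ on $X\cap L^1$. Passing to $s+s^\sigma$ and $i(s-s^\sigma)$, we may take them symmetric. Put $\varpi(t)=\sum t_ks_k$. By Theorem B,
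$$\varpi:\Oc(K^\varepsilon)^r\to\z(X\cap K^\varepsilon),\qquad 0<\varepsilon\le1,$$
is a surjection of Fr\'echet spaces. By averaging, so is its restriction to the symmetric parts. Let $\theta_\varepsilon$ be a continuous right inverse (of this restriction, in the real case) with $\theta_\varepsilon(0)=0$.

(1) Let the exponents $\eta^j$ of $c$ be defined on $X\cap K^{2\varepsilon}$, with $2\varepsilon\le1$. By Runge's theorem and a partition of unity on $Q$, we can approximate $\theta_{2\varepsilon}(\eta^j)$ uniformly on $K^\varepsilon$ by continuous families of symmetric polynomial maps which vanish on $Q_0$. Apply $\varpi$, exponentiate and multiply.

(2) Fix $\varepsilon$ as in (1) and smaller than the distance from $\kappa$ to the ends of $\rho_j(L)$, and let $\delta=\varepsilon/2$. Then $K^\delta=A^\delta\cap B^\delta$. Denote by $\mathcal H(\cdot)$ the Banach spaces of bounded symmetric holomorphic maps to $\C^r$.

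Let $\chi$ be a smooth function of $\rho_j$, equal to $0$ for $\rho_j\le\kappa-\delta/2$ and to $1$ for $\rho_j\ge\kappa+\delta/2$. It is a smooth function of a single complex coordinate $z$. Let $\mathcal T$ be the Cauchy--Green operator in $z$ over the corresponding factor of $K^\delta$. The formulas
$$S_Au=\chi u-\mathcal T(u\,\partial_{\bar z}\chi),\qquad S_Bu=(\chi-1)u-\mathcal T(u\,\partial_{\bar z}\chi)$$
define bounded linear operators from $\mathcal H(K^\delta)$ to $\mathcal H(A^\delta)$ and $\mathcal H(B^\delta)$, with $S_Au-S_Bu=u$.

Write each $[s_k,s_l]$ as a combination of $s_1,\dots,s_r$ with symmetric coefficients in $\Oc(L^1)$. This defines a bounded bilinear operation on $\mathcal H(K^\delta)$ which $\varpi$ carries to the Lie bracket. Form Dynkin's Campbell--Hausdorff series $\mathcal D(u,v)=u+v+\cdots$ with this operation. The standard majorant uses only the boundedness of the operation, so the series is analytic near $0$. There it satisfies $\exp\varpi\mathcal D(u,v)=\exp(\varpi u)\exp(\varpi v)$. The map $u\mapsto\mathcal D(-S_Bu,S_Au)$ has the identity as its differential at $0$, so it is invertible near $0$.

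By (1) there is a gauge $a'$ near $L$ with $c\,a'^{-1}=\exp\eta$ on $X\cap K^\varepsilon$, where $\eta$ vanishes on $Q_0$ and is as small as we like. By Remark \ref{small}, $\eta$ is a section of $\z$. By continuity $\theta_\varepsilon(\eta)$ is small in $\mathcal H(K^\delta)$. So it equals $\mathcal D(-S_Bu,S_Au)$, with $u$ continuous on $Q$ and zero on $Q_0$. Take $a=\exp(\varpi S_Au)\,a'$ and $b=\exp(\varpi S_Bu)$.
\end{proof}

\begin{theorem}\label{conj}
If $\Gamma_s$, $s\in[0,1]$, is a homotopy of holomorphic liftings on $X$, then $\Gamma_1=h\cdot\Gamma_0$ for a holomorphic map $h:X\to G$ with $h\cdot g=g$.
\end{theorem}

\begin{proof}
Lemma \ref{lift} gives gauges $c^\nu$ near $K_\nu$ with $\Gamma_s=c_s^\nu\cdot\Gamma_0$. Near $K_\nu$ the map $d_s=(c^{\nu+1}_s)^{-1}c_s^\nu$ fixes $\Gamma_0$, and $d_0=1$. It is the product of the maps $d_{js/l}\,d_{(j-1)s/l}^{-1}$, which are close to $1$ for large $l$. By Remark \ref{small}, $d$ is thus a gauge for the subsheaf of $\z$ obtained by taking $\Gamma_0:X\to V$ in place of $g:X\to Y$.

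By Lemma \ref{split}(1), $d$ is approximated by gauges $d'$ for this subsheaf defined near $K_{\nu+1}$. We replace $c^{\nu+1}$ by $c^{\nu+1}d'$. Proceeding inductively, we arrange that $c^{\nu+1}$ and $c^\nu$ are $2^{-\nu}$-close on $X\cap K_\nu$ in a complete metric of $G$. Take $h=\lim c_1^\nu$.
\end{proof}

\section{Existence results on Stein manifolds}\label{oka}

We keep the notation of Section \ref{unique}. Since admissibility is a pointwise condition, it is preserved when a homotopy parameter is replaced by a continuous function of $x$. We shall use this repeatedly.

\begin{proposition}\label{cells}
Every family $F$ near a cell $K$ can be joined to a holomorphic family by a path near $K$.
\end{proposition}

Applied to the cube $P\times[0,1]$, the statement for a given cell $K$ has the following consequence:
\begin{equation}\label{straight}
\text{a path near $K$ with holomorphic ends is equivalent near $K$ to a holomorphic path.}
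\end{equation}

\begin{proof}
We use induction on $\dim K$, for all $P$ at once.

If $\dim K=0$, then $K$ is finite and it is enough to work near one point $x\in K\cap X$. In the real case with $x\ne\bar x$, we ignore symmetry near $x$ and reflect the result to $\bar x$. Let $\z(x)\subset\g$ be the space of values at $x$ of the germs of $\z$. Choose a linear map $\eta\mapsto\tilde\eta$ from $\z(x)$ to these germs with $\tilde\eta(x)=\eta$, commuting with conjugation if $x=\bar x$. For large $l$ put
$$\eta^j_p=\xi\big(F_{(j-1)p/l}(x),F_{jp/l}(x)\big),\qquad 1\le j\le l.$$
Both arguments are values of holomorphic germs of liftings, so $\eta_p^j\in\z(x)$. Let $H$ be a holomorphic germ of a lifting with the same value at $x$ as the member of $F$ at $p=0$, symmetric if $x=\bar x$. Then $H_p=\exp\tilde\eta_p^{\,l}\cdots\exp\tilde\eta_p^{\,1}\cdot H$ is a holomorphic family with $H_p(x)=F_p(x)$. Near $x$, the formula
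$$\exp\big(s\,\xi(F_p,H_p)\big)\cdot F_p$$
gives a homotopy of liftings from $F_p$ to $H_p$. Its members are admissible, as one sees by replacing $F_p$ with a holomorphic germ having the same value at a given point. They are holomorphic if $s=1$ or $p\in\partial P$. Precompose with a map $Q\to Q$ which sends $(p,s)\in Q_0$ to $(p,0)$ and sends $P\times\{1\}$ into $(P\times\{1\})\cup(\partial P\times[0,1])$. This gives the required path.

Now let $\rho_j(K)$ be a non-degenerate interval. By induction the required path exists near each slice $K\cap\{\rho_j=\kappa\}$. By compactness we can cut $K$ into finitely many slabs near each of which it exists. So it suffices to glue two such paths, $F^A$ near $A$ and $F^B$ near $B$, where $A$ and $B$ are as in Lemma \ref{split}(2). The cell $C=A\cap B$ has smaller dimension, so \eqref{straight} holds for $C$.

By \eqref{straight} and Lemma \ref{lift}, the reverse of $F^A$ followed by $F^B$ is equivalent near $C$ to a path $c_s\cdot F^A_1$, where $c$ is a gauge. Write $c=b^{-1}a$ by Lemma \ref{split}(2). Let $\alpha$ be $F^A$ followed by $a_s\cdot F_1^A$, and let $\beta$ be $F^B$ followed by $b_s\cdot F_1^B$. These paths are defined near $A$ and near $B$ respectively. Their final families are holomorphic and agree near $C$. The square
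$$(r,s)\mapsto b_rc_s\cdot F_1^A$$
shows that its diagonal $a_s\cdot F^A_1$ is equivalent to $c_s\cdot F_1^A$ followed by $b_r\cdot F_1^B$. Hence $\alpha$ and $\beta$ are equivalent on some $X\cap C^\varepsilon$.

Let $\Theta^u$, $u\in[0,1]$, be such an equivalence from $\alpha$ to $\beta$. Let $\chi$ be a continuous function of $\rho_j$ with values in $[0,1]$, equal to $0$ for $\rho_j\le\kappa-\varepsilon/2$ and to $1$ for $\rho_j\ge\kappa+\varepsilon/2$. The path $x\mapsto\Theta^{\chi(x)}(x)$ extends by $\alpha$ and $\beta$ to a path near $A\cup B$. It starts at $F$ and ends at a holomorphic family.
\end{proof}

\begin{theorem}\label{general}
Let $E:V\to Y$ be rigid, $X$ Stein and $g:X\to Y$ holomorphic. The inclusion of the space of holomorphic liftings of $g$ in the space of admissible liftings is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
We must show that, for every cube $P$, every family $F$ on $X$ is joined to a holomorphic family by a path on $X$. A path near a cell which starts at a globally defined family can be made global without being changed near the cell: replace $s$ by $s\chi(x)$ for a cut-off function $\chi$. So Proposition \ref{cells} joins $F$ to a family $F^1$ on $X$ which is holomorphic near $K_1$.

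Suppose that $F^\nu$ is a family on $X$, holomorphic near $K_\nu$. Take a path $\gamma$ near $K_{\nu+1}$ from $F^\nu$ to a holomorphic family $H$. By \eqref{straight} and Lemma \ref{lift}, the reverse of $\gamma$ is equivalent near $K_\nu$ to $c_s\cdot H$ for a gauge $c$. In particular $c_1\cdot H=F^\nu$. Approximate $c$ by a gauge $a$ near $K_{\nu+1}$, and let $\beta$ be $\gamma$ followed by $a_s\cdot H$. The square $(r,s)\mapsto a_rc_r^{-1}c_s\cdot H$ shows that $\beta$ is equivalent near $K_\nu$ to the path
$$\alpha_r=a_rc_r^{-1}\cdot F^\nu .$$
If the approximation is good enough, $|\alpha_r-F^\nu|<2^{-\nu}$ on $X\cap K_\nu$. Inserting a cut-off function in the equivalence, we get a path near $K_{\nu+1}$ which has the same ends as $\beta$ and equals $\alpha$ near $K_\nu$. Make it global and call its final family $F^{\nu+1}$. This family is holomorphic near $K_{\nu+1}$.

Because of the bounds $2^{-\nu}$, the concatenation of all these paths converges locally uniformly, and so extends to a path. Its final family $\lim F^\nu$ is holomorphic.
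\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) follows from Proposition \ref{rigid} and Theorem \ref{general}. Part (1) follows from (2) and Proposition \ref{adm}. Part (3) follows from (2) and Theorem \ref{conj}.
\end{proof}

The following family of matrices provides the examples announced in the Introduction.

\begin{lemma}\label{gadget}
Let $u$ be a non-constant holomorphic function on a connected manifold, $p$ a holomorphic row vector in $\C^2$, and $\ell=(0,1)$. Consider the holomorphic map to $\GL_3(\C)$ given by
$$g=\begin{pmatrix}e^{2\pi iu}&b\\0&I_2\end{pmatrix},\qquad b=(e^{2\pi iu}-1)\Big(\frac pu+\frac\ell{u-1}\Big).$$
Up to adding a constant in $2\pi i\Z I_3$, the logarithms of $g$ are the continuous matrices $F=2\pi i\left(\begin{smallmatrix}u&\beta\\0&S\end{smallmatrix}\right)$ such that $\exp(2\pi iS)=I_2$ and, where $u\ne0,1$,
\begin{equation}\label{corner}
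\beta=\Big(\frac pu+\frac\ell{u-1}\Big)(uI_2-S).
\end{equation}
\end{lemma}

\begin{proof}
A logarithm commutes with $g$. So it preserves the first coordinate axis where $u\notin\Z$, and hence everywhere. This gives its triangular form and the conditions on the diagonal blocks. The relation $Fg=gF$ reads $(e^{2\pi iu}-1)\beta=b(uI_2-S)$, which is \eqref{corner}. Conversely, for $F$ as in the statement, the corner of $\exp F$ satisfies the same relation as $b$. It equals $b$, because $uI_2-S$ is invertible where $u\notin\Z$.
\end{proof}

Note that $S$ is diagonalizable, with constant integer eigenvalues. The next example uses the gap between an ideal and its continuous closure \cite{Br}. For the similarity problem, examples of the same nature are in \cite{Le}.

\begin{example}\label{Ck}
On $\C^2$ take $u=z^m$ and $p=(w^m,(zw)^{m-1})$, with $m=k+3$. The functions
$$\phi_1=\frac{(zw)^{m-1}\bar w^m}{|z|^{2m}+|w|^{2m}},\qquad\phi_2=\frac{(zw)^{m-1}\bar z^m}{|z|^{2m}+|w|^{2m}}$$
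are homogeneous of degree $k+1$ and smooth off the origin, so they are of class $C^k$. They satisfy $\phi_1w^m+\phi_2z^m=(zw)^{m-1}$. For the projection $S=\left(\begin{smallmatrix}0&-\phi_1\\0&1\end{smallmatrix}\right)$ we have $pS=u\phi_2\ell$ and $\ell S=\ell$. So \eqref{corner} gives $\beta=p+(1-\phi_2)\ell$, and $g$ has a $C^k$ logarithm.

Suppose that $S$ and $\beta$ were holomorphic. By \eqref{corner}, $\ell S=\ell$ on $\{u=1\}$. Thus $1$ is an eigenvalue of $S$ everywhere, and $S(0)\neq0$. On the other hand $z^m$ divides $pS$ near the origin. If $(s_1,s_2)$ is a column of $S$, the coefficients of $w^m$ and of $(zw)^{m-1}$ in $s_1w^m+s_2(zw)^{m-1}$ are $s_1(0)$ and $s_2(0)$. Both must vanish, so $S(0)=0$, a contradiction.

On $\C^2\setminus\{0\}$ the same $g$ has a real analytic logarithm. By Hartogs' theorem it has no holomorphic one.
\end{example}

\begin{example}\label{hopf}
Let $X=\mathrm{SL}_2(\C)\times\C$, with points $(y,u)$, and let $p$ be the first row of $y$. Locally in $y$ write $y=e^{-A(y)}$ and put $S=e^{(1-u)A}\operatorname{diag}(0,1)e^{-(1-u)A}$. Then $pS=0$ for $u=0$ and $\ell S=\ell$ for $u=1$. So near every point $g$ has a holomorphic logarithm, always with the eigenvalues $2\pi iu$, $0$ and $2\pi i$.

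However, $g$ has no global logarithm. Otherwise \eqref{corner} would give the same two relations for a global $S$, which would be a projection of rank one. Its left kernel would define a map $X\to\mathbb P^1$ which is the Hopf map on $\mathrm{SU}(2)\times\{0\}$ and omits $[\ell]$ on $\mathrm{SU}(2)\times\{1\}$. This is impossible, because the Hopf map is not null-homotopic.
\end{example}

\section{Existence results for the $*$-logarithm}\label{slice}

\begin{proof}[Proof of Theorem \ref{slicethm}]
Clearly (1) implies (2) and (3). For the converses, pass to stem functions. We are in the real case if $D$ is connected, and in the complex case on one component of $D$ otherwise. Plane domains are Stein, so (2) implies (1) by Propositions \ref{rigid}(2) and \ref{adm} and Theorem \ref{general}. Remark \ref{altroots} shows that (3) implies (1).
\end{proof}

The same proof applies to stem functions of several variables. There the criterion by roots holds on every domain, and a $C^\infty$ logarithm yields a holomorphic one on every pseudoconvex domain.

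We finally make the one-variable criterion explicit when $\A$ is associative and semisimple, as $\HH$ and the Clifford algebras are. Such an algebra is a product of matrix algebras over $\R$, $\C$ and $\HH$, and the equation splits accordingly. For a factor $M_n(\C)$, stem functions are the same as arbitrary maps $D\to M_n(\C)$. It is therefore enough to treat a holomorphic map $g:X\to\GL_n(\C)$ in the following two cases:
\begin{itemize}
\item the complex case, with $X$ a connected open Riemann surface;
\item the real case, with $X\subset\C$ a connected symmetric domain and a conjugation of $M_n(\C)$ whose fixed algebra is $M_n(\R)$ or $M_{n/2}(\HH)$.
\end{itemize}

We enlarge the discrete set $\Delta$ of Definition \ref{Sigma} by the points where the dimension of the commutant of $g(x)$ is not minimal. This dimension increases whenever the Jordan structure degenerates, so the sizes of the Jordan blocks of $g$ are now locally constant on $X'$. In the real case we also arrange that $\Delta$ is symmetric and meets every component of $X\cap\R$.

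\begin{definition}
A \emph{type} is a locally constant function $\tau$ on $\Sigma$, whose values are finite, possibly empty, unordered lists of positive integers. We require that the lists $\tau(x,\lambda+2\pi ik)$, $k\in\Z$, together form the list of sizes of the Jordan blocks of $g(x)$ at $e^\lambda$. A logarithm $F$ on a subset of $X$ \emph{has type} $\tau$ if, for $x\notin\Delta$, the Jordan blocks of $F(x)$ at each $\lambda$ have the sizes $\tau(x,\lambda)$.
\end{definition}

A type is a finite amount of discrete data, since it is non-empty on at most $n$ components of $\Sigma$.

\begin{theorem}\label{types}
In the complex case, and in the real case with fixed algebra $M_{n/2}(\HH)$, the map $g$ has a holomorphic logarithm if and only if there is a type $\tau$ such that every $x\in\Delta$ carries a germ $F_x$ of a holomorphic logarithm of type $\tau$, symmetric if $x=\bar x$.

For the fixed algebra $M_n(\R)$ the same holds with one more requirement: on each real segment $[x,x']\subset X$ which meets $\Delta$ exactly at its ends, the germs $F_x$ and $F_{x'}$ extend to a single continuous real logarithm.
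\end{theorem}

\begin{proof}
We first show that $Z=\{(x,v)\in X'\times M_n(\C)\mid\exp v=g(x)\}$ is a locally trivial bundle over $X'$. Near $x_0\in X'$ let $\mu_j(x)$ be the distinct eigenvalues of $g$, and let $\Pi_j$ be the spectral projections of $g(x_0)$. Put
$$N(x)=\sum_j\log\frac{\mu_j(x)}{\mu_j(x_0)}\,\Pi_j,\qquad g^0(x)=e^{N(x)}g(x_0).$$
The matrices $g(x)$ and $g^0(x)$ are similar for each $x$. So the solutions $a$ of $g(x)a=ag^0(x)$ form a space of constant dimension, and there is a holomorphic solution with $a(x_0)=I$ (this is Wasow's argument \cite{Wa}). If $x_0$ is real, we replace $a$ by $(a+a^\sigma)/2$. Then $v\mapsto a(x)(v+N(x))a(x)^{-1}$ trivializes $Z$ near $x_0$, compatibly with conjugation.

By Proposition \ref{rigid}, nearby logarithms of $g(x_0)$ are similar. Hence the type of a continuous logarithm is locally constant, and every logarithm on $X$ has a type. This proves necessity.

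For sufficiency, let $Z_\tau\subset Z$ be the subbundle of logarithms of type $\tau$. Two points of its fibre at $x$ are similar, necessarily by a matrix commuting with $g(x)$. So the fibre is a quotient $C(g(x))/C(v)$ of centralizers in $\GL_n(\C)$. Modulo its unipotent radical, each centralizer is a product of general linear groups, one for each eigenvalue and block size. On these factors the inclusion is given by block diagonal embeddings $\prod_k\GL_{n_k}\subset\GL_{\sum n_k}$, which are surjective on $\pi_1$. The fibres of $Z_\tau$ are thus connected and simply connected.

For $M_{n/2}(\HH)$ and real $x$, the fixed part of the fibre is connected as well. Indeed, two of its points are similar over $\HH$, since the real points of the space of intertwiners are Zariski dense in it. So they lie in one orbit of the group of units of the commutant of $g(x)$ in $M_{n/2}(\HH)$. By the quaternionic Jordan form, this commutant modulo its radical is a product of matrix algebras over $\C$ and $\HH$. Its group of units is therefore connected. Consequently the requirement on real segments holds automatically in this case.

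Take a locally finite family of small disjoint closed discs centered at the points of $\Delta$, and use $F_x$ on them. In the real case we work on $X\cap\{\operatorname{Im}z\ge0\}$, and we first extend this logarithm to $X\cap\R$ with values in the fixed algebra. Between two discs this is possible by the requirement on segments. Each remaining real interval has only one end on a disc, and there we use local triviality.

Removing the open discs, we have a section of $Z_\tau$ over the boundary of a surface. It extends to the whole surface, because the fibres are connected and simply connected. After reflection in the real case, we have a continuous logarithm on $X$. Theorem \ref{main}(1) provides a holomorphic one.
\end{proof}

\begin{remark}
At a point $x\in\Delta$ where no symmetry is imposed, the possible local types can be listed. Write the germ of $g$ at $x$, up to holomorphic similarity, as a sum $g_1\oplus\dots\oplus g_r$ of indecomposable germs. The summands are unique by the Krull--Schmidt theorem over Henselian local rings \cite[Chapter 1]{LW}, and each $g_j(x)$ has a single eigenvalue. If $F$ is a germ of a holomorphic logarithm, its spectral projections at the eigenvalues of $F(x)$ split $g$ into summands, on each of which $F$ is a scalar branch of the logarithm applied to $g$. The local types are therefore exactly those of
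$$(\Log g_1+2\pi ik_1)\oplus\dots\oplus(\Log g_r+2\pi ik_r),\qquad k_1,\dots,k_r\in\Z .$$
In the complex case, then, $g$ is an exponential if and only if these integers can be chosen at all points of $\Delta$ so as to give one and the same type on $\Sigma$.
\end{remark}

\end{document}
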